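\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sub}{\Sigma_{\calG}}
\newcommand{\lexp}[2]{{}^{#1}\!#2}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The $-_+$ Construction for Biset Functors via Right Orbits
\footnote{MR Subject Classification 19A22, 20C15, 20C20}}
\author{Claude}
\date{Autonomous unpublished manuscript}

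\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of the theorem of Boltje, Raggi-C\'ardenas and Valero-Elizondo that the $-_+$-construction takes biset functors to biset functors. The proof consists of one identity for a sum over the right orbits of a biset. The same method yields the $-^+$-construction, the mark morphism and the universal property of $-_+$.
\end{abstract}

\section{Introduction}

Boltje's $-_+$-construction \cite{Boltje} adjoins induction maps freely to a family of modules $F(K)$ indexed by finite groups. Its value at a group $G$ is the module of cofixed points $F_+(G)=(\bigoplus_K F(K))_G$, spanned by symbols $[K,a]_G$ with $K\le G$ and $a\in F(K)$. Burnside rings and monomial Burnside rings arise in this way, and canonical induction formulas take their values in such modules. Boltje, Raggi-C\'ardenas and Valero-Elizondo carried the construction over to the biset functors of Bouc \cite{Bouc}. Their main theorem, \cite[Theorem~4.7]{BRV}, starts from a functor $F$ on a subcategory $\calD$ of the biset category, subject to four axioms. It makes $F_+$ a functor on the category $\calD_+$ obtained by adjoining inductions. Here $\calD$ may contain deflations, it need not contain restrictions, and its class of objects need not be closed under subgroups.

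\smallskip
Two methods have been used for results of this kind. In \cite{BRV}, and in Calder\'on's extension to fibered bisets \cite{Calderon}, $F_+(G)$ is realized as a Grothendieck group of $G$-sets with sections. Bisets act on these objects by functors, whose composites are compared using the Mackey formula. The second method is due to Co\c{s}kun, who showed that the plus constructions for Mackey functors are induction and coinduction of modules \cite{Coskun07}, and then adapted the technique to biset functors on the subquotients of a fixed group \cite{Coskun08}. Mutlu \cite{Mutlu} develops it for subgroup-closed Green categories, with restrictions and without deflations. There one introduces category algebras, proves a bimodule decomposition, identifies the induced module with the cofixed points, and computes its operations. Related constructions in $2$-categorical settings are given by Nakaoka \cite{Nakaoka} and by Balmer and Mutlu \cite{BalmerMutlu}.

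\smallskip
The proof in this note works directly with the symbols $[K,a]_G$. For a $(G,H)$-biset $U$ in $\calD_+$, each right orbit $\omega=uH$ is itself a biset and gives a map $F(\omega)\colon F(H)\to F(G_\omega)$. Put
\[
  \pair{U}{a}:=\sum_{\omega\in[G\backslash U/H]}[G_\omega,F(\omega)a]_G\qquad(a\in F(H)).
\]
Multiplying $U$ by a biset with a single right orbit does not change its $G$-set of right orbits. This observation gives an identity, Lemma~\ref{lem key}, which shows both that $F_+(U)$ is well defined and that
\[
  F_+(U)\pair{V}{a}=\pair{U\times_HV}{a}.
\]
Functoriality is then the associativity of the product of bisets. The argument needs no Mackey formula, no auxiliary category and no tensor product of modules. The underlying idea that $F_+$ is induced from $F$ is Co\c{s}kun's: $\pair{U}{a}$ plays the part of the tensor $U\otimes a$. Splitting off an induction from a transitive biset is the first step of Bouc's decomposition \cite[Lemma~2.3.26]{Bouc}. What is added here is the orbit formula as a replacement for the tensor product and its structure theory, in the full generality of \cite{BRV}.

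\smallskip
Section~2 fixes notation and Section~3 shows that $\calD_+$ is a category. Section~4 proves the main theorem, including its formulation in terms of sections. The remaining sections are not needed for that proof. They apply the method to $-^+$ (Section~5), the mark morphism (Section~6) and the adjunction (Section~7). We do not revisit the results of \cite{BRV} on inverting the mark morphism or on multiplicative structures. No result of \cite{BRV} is used, and references to it follow the numbering of the arXiv version.

\section{Bisets and Biset Functors}

All groups and bisets are finite, and $R$ is a commutative ring. Square brackets around a set of orbits indicate a set of representatives.

\begin{nothing} {\em Bisets.}\quad
A $(G,H)$-biset $U$ is a $G\times H$-set via $(g,h)u=guh^{-1}$. For an $(H,K)$-biset $V$ we write $UV:=U\times_HV$, with elements $[u,v]$. This product is associative and distributive over disjoint unions, up to isomorphism. It defines the composition in the biset category $\calC$, where $\Hom_\calC(H,G)$ is the Grothendieck group of $(G,H)$-bisets. We write $U|_L$ and ${}_LU$ for $U$ with its right, respectively left, action restricted to a subgroup $L$. Thus $G|_L$ and ${}_LG$ are the induction and restriction bisets, and $U(H|_L)\cong U|_L$.

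For $D\le G\times H$ and $E\le H\times K$, let $D*E\le G\times K$ be their composite as relations. By the definition of $UV$, point stabilizers satisfy
\begin{equation}\label{eqn stab}
  (G\times K)_{[u,v]}=(G\times H)_u*(H\times K)_v\,.
\end{equation}
Let $p_1,p_2$ be the two projections and $\Delta(L):=\{(l,l)\mid l\in L\}$. For $L\le H$ one has $D*\Delta(L)=D\cap(G\times L)$, and we put $D*L:=p_1(D*\Delta(L))$.
\end{nothing}

\begin{nothing}\label{noth orbits} {\em Right orbits.}\quad
Let $U$ be a $(G,H)$-biset. The point $\omega=uH$ of the $G$-set $U/H$ has stabilizer $G_\omega=p_1((G\times H)_u)$. We always regard $\omega$ as a $(G_\omega,H)$-biset. It is {\em right-transitive}, meaning that it has exactly one right orbit, and its points have the same stabilizers as in $U$. For example, the right orbits of $G|_K$ are the cosets $gK$. These are the $(\lexp{g}{K},K)$-bisets that represent conjugation.

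The action map $[y,u]\mapsto yu$ gives isomorphisms of bisets
\begin{equation}\label{eqn conj}
  gG_\omega\times_{G_\omega}\omega\cong g\omega\qquad(g\in G).
\end{equation}
Taking their union over $g\in[G/G_\omega]$ and then over $\omega$, we get, for any choice of representatives,
\begin{equation}\label{eqn decomp}
  U\cong\coprod_{\omega\in[G\backslash U/H]}G\times_{G_\omega}\omega\,.
\end{equation}
\end{nothing}

\begin{nothing}\label{noth axioms} {\em The data $(\calG,\calS)$.}\quad
Fix a class $\calG$ of groups and, for $G,H\in\calG$, a set $\calS(G,H)$ of subgroups of $G\times H$. Let $\Sub(G)$ be the set of subgroups of $G$ that lie in $\calG$. In Sections~3, 4 and 7 the hypotheses are the following axioms of \cite[3.1]{BRV}, where $G,H,K$ range over $\calG$:
\begin{itemize}
\item[(i)] $\Delta(G)\in\calS(G,G)$.
\item[(ii)] $\calS(G,H)$ is stable under conjugation in $G\times H$.
\item[(iii)] $\calS(G,H)*\calS(H,K)\subseteq\calS(G,K)$.
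\item[(iv)] If $D\in\calS(G,H)$ and $L\in\Sub(H)$, then $D*L\in\calG$ and $D*\Delta(L)\in\calS(D*L,L)$.
\end{itemize}
An {\em $\calS$-biset} is a $(G,H)$-biset, with $G,H\in\calG$, whose point stabilizers lie in $\calS(G,H)$. By (\ref{eqn stab}) and (iii), products of $\calS$-bisets are $\calS$-bisets. So these bisets span a subcategory $\calD$ of $\calC$ with object class $\calG$. A {\em biset functor} on $\calD$ is an additive functor $F$ from $\calD$ to $R$-modules. The category of these functors is $\calF_{\calD,R}$, and we write $F(U)$ for the map induced by the class of $U$.

Let $G\in\calG$, $K\in\Sub(G)$ and $g\in G$. Axiom (iv), applied to $\lexp{(g,1)}{\Delta(G)}$ and $K$, shows that $\lexp{g}{K}\in\calG$ and that $gK$ is an $\calS$-biset. For $a\in F(K)$ put $\lexp{g}{a}:=F(gK)a\in F(\lexp{g}{K})$. This defines an action of $G$ on $\bigoplus_{K\in\Sub(G)}F(K)$, in which $K$ fixes $F(K)$ pointwise.
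\end{nothing}

\section{The Category $\calD_+$}

\begin{definition}
For $G,H\in\calG$ let
\[
  \calS_+(G,H):=\{D\le G\times H\mid p_1(D)\in\calG\text{ and }D\in\calS(p_1(D),H)\}.
\]
Call a $(G,H)$-biset {\em admissible} if its point stabilizers lie in $\calS_+(G,H)$. By \ref{noth orbits}, this says exactly that {\em every right orbit is an $\calS$-biset}.
\end{definition}

By (ii) and (\ref{eqn conj}), the biset $(G\times H)/D$ is admissible for every $D\in\calS_+(G,H)$. The identity bisets are admissible by (i) and (ii). Part~(c) of the next lemma therefore shows that the admissible bisets span a subcategory $\calD_+$ of $\calC$. This is the category of \cite[Definition~3.3]{BRV}.

\begin{lemma}\label{lem admissible}
Let $U$ be an admissible $(G,H)$-biset and $V$ an admissible $(H,K)$-biset.

{\rm (a)} $U|_L$ is admissible for all $L\in\Sub(H)$.

{\rm (b)} If $V$ is right-transitive, then $\omega\mapsto\omega V$ is an isomorphism of $G$-sets $U/H\to UV/K$, and $UV$ is admissible.

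{\rm (c)} In general $UV\cong\coprod_{\nu\in[H\backslash V/K]}(U|_{H_\nu})\,\nu$, and $UV$ is admissible.
\end{lemma}

\begin{proof}
(a) A point with stabilizer $D$ in $U$ has stabilizer $D*\Delta(L)$ in $U|_L$. Apply (iv) to $D\in\calS(p_1(D),H)$.

(b) As $V/K$ is a point, $UV/K=U\times_H(V/K)=U/H$. Each right orbit $\omega V$ is a product of two $\calS$-bisets.

(c) Apply (\ref{eqn decomp}) to $V$ and multiply by $U$. The summands are admissible by (a) and (b).
\end{proof}

\section{The Functor $-_+\colon\calF_{\calD,R}\to\calF_{\calD_+,R}$}

Fix $F\in\calF_{\calD,R}$.

\begin{definition}
For $G\in\calG$ let $F_+(G):=(\bigoplus_{K\in\Sub(G)}F(K))_G$. This $R$-module is generated by symbols $[K,a]_G$, linear in $a\in F(K)$, subject to the relations $[\lexp{g}{K},\lexp{g}{a}]_G=[K,a]_G$. For an admissible $(G,H)$-biset $U$ and $a\in F(H)$ put
\[
  \pair{U}{a}:=\sum_{\omega\in[G\backslash U/H]}[G_\omega,F(\omega)a]_G\ \in F_+(G).
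\]
By (\ref{eqn conj}) we have $F(g\omega)a=\lexp{g}{(F(\omega)a)}$, so the choice of representatives does not matter. The sum depends only on the isomorphism class of $U$, and it is additive in $U$ and $R$-linear in $a$. Since $\pair{G|_K}{a}=[K,a]_G$, these elements generate $F_+(G)$.
\end{definition}

\begin{lemma}\label{lem key}
Let $U$ be an admissible $(G,H)$-biset, $V$ an admissible $(H,K)$-biset and $a\in F(K)$. Then, for any choice of representatives,
\[
  \pair{UV}{a}=\sum_{\nu\in[H\backslash V/K]}\pair{U|_{H_\nu}}{F(\nu)a}\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem admissible}(c) we may assume that $V$ is right-transitive. Then Lemma~\ref{lem admissible}(b) and $F(\omega V)=F(\omega)F(V)$ give
\[
  \pair{UV}{a}=\sum_{\omega\in[G\backslash U/H]}[G_\omega,F(\omega)F(V)a]_G=\pair{U}{F(V)a}\,.
\]
\end{proof}

We recall the model of $F_+(G)$ used in \cite{BRV}, so that the theorem can be stated in full. It enters only in Part~(c).

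\begin{nothing} {\em Sections.}\quad
Let $\Gamma_F(G)$ be the category of pairs $(X,s)$, where $X$ is a finite $G$-set with stabilizers in $\calG$ and $s$ assigns to each $x\in X$ an element $s(x)\in F(G_x)$, with $s(gx)=\lexp{g}{s(x)}$. Morphisms are the $G$-maps that preserve stabilizers and the values of the sections. Let $\widetilde F(G)$ be the abelian group generated by the isomorphism classes $[X,s]$, with relations
\[
  [X\amalg Y,s\amalg t]=[X,s]+[Y,t],\qquad [X,s+s']=[X,s]+[X,s'].
\]
It is an $R$-module via $r[X,s]=[X,rs]$. For an admissible $(G,H)$-biset $U$ and $(X,s)\in\Gamma_F(H)$ put
\begin{equation}\label{eqn section}
  U(s)([u,x]):=F(uH_x)\,s(x)\,.
\end{equation}
Here $uH_x$ is a right orbit of the admissible biset $U|_{H_x}$. Its stabilizer in $G$ is $G_{[u,x]}$, and it is isomorphic to $(G_{[u,x]}\times H_x)/(G\times H_x)_u$. So (\ref{eqn section}) is the formula of \cite[4.3]{BRV}.
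\end{nothing}

\begin{theorem}\label{thm main}
Assume Axioms {\rm (i)--(iv)} and let $F\in\calF_{\calD,R}$.

{\rm (a)} The rule $F_+(U)[K,a]_H:=\pair{U|_K}{a}$, for admissible $(G,H)$-bisets $U$, makes $F_+$ a biset functor on $\calD_+$. For every admissible $(H,K)$-biset $V$ and $a\in F(K)$ one has
\begin{equation}\label{eqn main}
  F_+(U)\pair{V}{a}=\pair{UV}{a}\,.
\end{equation}

{\rm (b)} The assignment $F\mapsto F_+$ is an $R$-linear functor $\calF_{\calD,R}\to\calF_{\calD_+,R}$.

{\rm (c)} The map $\theta\colon[X,s]\mapsto\sum_{x\in[G\backslash X]}[G_x,s(x)]_G$ is an $R$-linear isomorphism $\widetilde F(G)\to F_+(G)$. The rule $(X,s)\mapsto(U\times_HX,U(s))$ is a functor $\Gamma_F(H)\to\Gamma_F(G)$, and under $\theta$ it induces $F_+(U)$.
\end{theorem}

\begin{proof}
(a) Lemma~\ref{lem key}, with $V=H|_K$ and the representative $\nu=hK$, gives $\pair{U|_K}{a}=\pair{U|_{\lexp{h}{K}}}{\lexp{h}{a}}$. So $F_+(U)$ is a well-defined $R$-linear map. It is additive in $U$ and depends only on the isomorphism class of $U$. For general $V$, Lemma~\ref{lem key} now reads as (\ref{eqn main}). Hence identity bisets act as identities, and on generators we have
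\[
  F_+(U)F_+(V)\pair{W}{a}=\pair{UVW}{a}=F_+(UV)\pair{W}{a}\,.
\]

(b) A morphism $\psi\colon F\to F'$ commutes with conjugations, so it induces maps $\psi_+\colon[K,a]_G\mapsto[K,\psi(a)]_G$. These depend $R$-linearly and functorially on $\psi$. As $\psi$ commutes with each $F(\omega)$, we have $\psi_+\pair{V}{a}=\pair{V}{\psi(a)}$. By (\ref{eqn main}), $\psi_+$ is a natural transformation.

(c) The map $\theta$ is independent of the representatives and respects both relations. For $a\in F(K)$ let $s_a$ be the section $gK\mapsto\lexp{g}{a}$ over $G/K$. It is linear in $a$, and $(G/K,s_a)\cong(G/\lexp{g}{K},s_{\lexp{g}{a}})$. So $[K,a]_G\mapsto[G/K,s_a]$ is well defined. It is inverse to $\theta$, because every $(X,s)$ is a disjoint union of pairs of this form.

For $h\in H$, the action map gives $uh^{-1}H_{hx}\times_{H_{hx}}hH_x\cong uH_x$. As $s(hx)=F(hH_x)s(x)$, the value (\ref{eqn section}) is unchanged when $(u,x)$ is replaced by $(uh^{-1},hx)$. It is $G$-equivariant by (\ref{eqn conj}). This value and $G_{[u,x]}$ depend only on $u$, $H_x$ and $s(x)$, so $U\times_H-$ takes morphisms to morphisms. Finally, the $G$-orbits of $U\times_HX$ are represented by the points $[u,x]$ with $x\in[H\backslash X]$ and $uH_x\in[G\backslash U/H_x]$. Therefore
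\[
  \theta[U\times_HX,U(s)]=\sum_{x\in[H\backslash X]}\pair{U|_{H_x}}{s(x)}=F_+(U)\,\theta[X,s]\,.
\]
\end{proof}

\begin{remark}
The double coset formula of \cite[Remark~4.8]{BRV} can be read off. Let $U=(G\times H)/D$, with base point $u$. The $G$-orbits of $U\times_HH/K$ are represented by the points $[u,hK]$ with $h\in[p_2(D)\backslash H/K]$. So Part~(c) gives
\[
  F_+(U)[K,a]_H=\sum_{h\in[p_2(D)\backslash H/K]}
  \Bigl[D*\lexp{h}{K},\ F\Bigl(\frac{(D*\lexp{h}{K})\times\lexp{h}{K}}{D*\Delta(\lexp{h}{K})}\Bigr)\lexp{h}{a}\Bigr]_G\,.
\]
\end{remark}

\section{The Functor $-^+\colon\calF_{\calD,R}\to\calF_{\calD^+,R}$}

Let $\calS^+(G,H)$ consist of the subgroups $D\le G\times H$ with $p_1(D),p_2(D)\in\calG$ and $D\in\calS(p_1(D),p_2(D))$. In this section we assume (i)--(iii), that all $\calS$-bisets are right-free, and that $\calS^+$ is closed under $*$. The last condition is discussed in Remark~\ref{rem vii}.

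The family $\calS^+$ contains the subgroups $\lexp{(g,1)}{\Delta(G)}$, so it is closed under conjugation and defines a category $\calD^+$. For $K\in\Sub(G)$, both $G|_K$ and ${}_KG$ are $\calS^+$-bisets. In particular each $gK$ is an $\calS$-biset, and $\lexp{g}{a}$ is defined as before.

\begin{definition}
For $F\in\calF_{\calD,R}$ and $H\in\calG$ let $F^+(H):=(\prod_{Q\in\Sub(H)}F(Q))^H$. Let $\varphi\colon K\to H$ be a homomorphism whose graph lies in $\calS^+(K,H)$. The $(K,\varphi(K))$-biset $\varphi(K)$ induces a map $\varphi^*\colon F(\varphi(K))\to F(K)$. For $a=(a_Q)\in F^+(H)$ put $a(\varphi):=\varphi^*(a_{\varphi(K)})$. Since $a$ is $H$-fixed, this depends only on the $H$-conjugacy class of $\varphi$.

Let $U$ be an $\calS^+$-biset for $(K,H)$. It is right-free, so if $K$ fixes the orbit $uH$, then $ku=u\varphi_u(k)$ defines a homomorphism $\varphi_u\colon K\to H$. Its graph is the stabilizer of $u$, and its conjugacy class depends only on $uH$. Put
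\[
  \{U,a\}:=\sum_{uH\in(U/H)^K}a(\varphi_u)\ \in F(K).
\]
\end{definition}

Suppose that $\varphi\colon K\to Q$ is surjective with graph in $\calS(K,Q)$, and that $V$ is an $\calS^+$-biset for $(Q,L)$. Let ${}_\varphi V$ denote $V$ with $K$ acting through $\varphi$. The fixed right orbits of $V$ and ${}_\varphi V$ are the same, and $a(\varphi_v\circ\varphi)=\varphi^*(a(\varphi_v))$. Hence
\begin{equation}\label{eqn pullback}
  \{{}_\varphi V,a\}=\varphi^*\{V,a\}\qquad(a\in F^+(L)).
\end{equation}

\begin{theorem}\label{thm upper}
The rule $F^+(U)a:=(\{{}_KU,a\})_{K\in\Sub(G)}$, for $\calS^+$-bisets $U$ for $(G,H)$, makes $F^+$ a biset functor on $\calD^+$. The assignment $F\mapsto F^+$ is an $R$-linear functor.
\end{theorem}

\begin{proof}
The tuple $F^+(U)a$ is $G$-fixed, by (\ref{eqn pullback}) applied to the conjugation maps $\lexp{g}{K}\to K$. The rule is additive in $U$, and identity bisets act as identities. For composites it suffices to prove that
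\[
  \{U,F^+(V)a\}=\{UV,a\}
\]
for $\calS^+$-bisets $U$ and $V$ for $(K,H)$ and $(H,L)$, where we may take $U$ transitive. If $U/H$ has more than one point, then $K$ has no fixed point on $U/H$, nor on $UV/L$, which maps to $U/H$. Both sides are then zero. Otherwise $U=uH$ and $UV\cong{}_\varphi({}_QV)$, where $\varphi=\varphi_u$ and $Q=\varphi(K)$. By (\ref{eqn pullback}), both sides equal $\varphi^*\{{}_QV,a\}$.

A morphism $F\to F'$ commutes with all maps $\varphi^*$. Applied componentwise, it therefore gives a morphism $F^+\to F'^+$, linearly and functorially.
\end{proof}

\begin{remark}\label{rem vii}
The rule above is that of \cite[Definition~5.2]{BRV}. In \cite[Theorem~5.3]{BRV}, closure of $\calS^+$ under $*$ is taken to follow from a further axiom:
\begin{itemize}
\item[(vii)] If $D\in\calS(G,H)$, then $p_2(D)\in\calG$, and the conclusion of (iv) holds for all $L\in\Sub(p_2(D))$.
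\end{itemize}
This axiom does not suffice. Let $\calG$ be the class of nontrivial groups and let $\calS$ consist of the graphs of isomorphisms, so that (i)--(iii) and (vii) hold. For distinct subgroups $A,B$ of order $2$ in a Klein four-group, $\Delta(A)*\Delta(B)$ is trivial and does not lie in $\calS^+(A,B)$. Calder\'on \cite{Calderon} imposes additional hypotheses at this point. Theorem~\ref{thm upper} gives the conclusion of \cite[Theorem~5.3]{BRV} whenever the category $\calD^+$ occurring there exists.
\end{remark}

\section{The Mark Morphism}

As in \cite[Theorem~6.1]{BRV}, assume (i)--(iv), (vii), that all $\calS$-bisets are right-free, and
\begin{itemize}
\item[(vi)] $\Delta(K)\in\calS(K,G)$ for all $G\in\calG$ and $K\in\Sub(G)$.
\end{itemize}
Then $\calS_+\subseteq\calS^+$ by (vii) with $L=p_2(D)$, and $\calS^+\subseteq\calS_+$ by (vi) and (iii). By Lemma~\ref{lem admissible}(c) and (\ref{eqn stab}), this common family is closed under $*$. So Section~5 applies, with $\calD^+=\calD_+$.

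Let $\pi_K\colon F_+(K)\to F(K)$ send $[K,a]_K$ to $a$, and $[L,a]_K$ to $0$ for $L\neq K$. For $x\in F_+(G)$ put $m_G(x):=(\pi_KF_+({}_KG)x)_{K\in\Sub(G)}$.

\begin{theorem}
The maps $m_G$ form a morphism $F_+\to F^+$ of biset functors on $\calD_+$.
\end{theorem}

\begin{proof}
For $a\in F(H)$ let $\hat a:=(F({}_QH)a)_{Q\in\Sub(H)}$. This lies in $F^+(H)$, since $hQ\times_QH\cong{}_{\lexp{h}{Q}}H$. If $\omega=uH$ is a $K$-fixed right orbit of an admissible $(K,H)$-biset $W$, then $\omega\cong{}_{\varphi_u}H$, and so $F(\omega)a=\hat a(\varphi_u)$. Summing over these orbits gives $\pi_K\pair{W}{a}=\{W,\hat a\}$. Taking $W={}_KV$ for an admissible $(G,H)$-biset $V$ and using (\ref{eqn main}), we obtain
\[
  m_G\pair{V}{a}=F^+(V)\hat a\,.
\]
Thus $m_G$ takes values in $F^+(G)$. Moreover, $m\circ F_+(U)$ and $F^+(U)\circ m$ both send $\pair{V}{a}$ to $F^+(UV)\hat a$.
\end{proof}

\section{Adjointness}

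We return to Axioms (i)--(iv). Put $\calS_-(G,H):=\{D\in\calS(G,H)\mid p_1(D)=G\}$. The corresponding category $\calD_-$ is spanned by the right-transitive $\calS$-bisets. The family $\calS_-$ inherits (i)--(iv), because $p_1(D*E)=D*p_1(E)$ and $p_1(D*\Delta(L))=D*L$. Also $(\calS_-)_+=\calS_+$ by definition. So Theorem~\ref{thm main} gives a functor $-_+\colon\calF_{\calD_-,R}\to\calF_{\calD_+,R}$. The following is \cite[Theorem~8.3]{BRV}.

\begin{theorem}
This functor is left adjoint to restriction from $\calD_+$ to $\calD_-$. The unit is $\eta\colon F(G)\to F_+(G)$, $a\mapsto[G,a]_G$.
\end{theorem}

\begin{proof}
By (\ref{eqn main}) we have $F_+(V)\eta(a)=\pair{V}{a}$, and this equals $\eta(F(V)a)$ when $V$ is right-transitive. So $\eta$ is a morphism on $\calD_-$. It is clearly natural in $F$.

Let $M\in\calF_{\calD_+,R}$ and let $\psi\colon F\to M$ be a morphism on $\calD_-$. A morphism $\widehat\psi\colon F_+\to M$ with $\widehat\psi\eta=\psi$ must send $[K,a]_G=F_+(G|_K)\eta(a)$ to $M(G|_K)\psi(a)$. This rule respects the relations of $F_+(G)$, since $G\times_{\lexp{g}{K}}gK\cong G|_K$, and it does satisfy $\widehat\psi\eta=\psi$. For an admissible $(G,H)$-biset $V$, (\ref{eqn decomp}) gives
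\[
  \widehat\psi\pair{V}{a}=\sum_{\omega\in[G\backslash V/H]}M(G|_{G_\omega})M(\omega)\psi(a)=M(V)\psi(a)\,.
\]
Hence $\widehat\psi\circ F_+(U)$ and $M(U)\circ\widehat\psi$ both send $\pair{V}{a}$ to $M(UV)\psi(a)$, and $\widehat\psi$ is a morphism on $\calD_+$.
\end{proof}

\end{document}
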